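\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\av}{av}

\title{Topological mixing of substitutions in the borderline case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the second eigenvalue of a primitive substitution has modulus one, its matrix does not determine whether the associated subshift is topologically mixing. Kenyon, Sadun, and Solomyak left this case open in their classification of two-letter substitutions. We settle it on every finite alphabet. If the Perron eigenvalue is a Salem number, topological mixing is equivalent to weak mixing. Otherwise there is exactly one further obstruction, which can be read off the cycles of a finite weighted graph. In particular, topological mixing is decidable for these substitutions, and for all primitive aperiodic substitutions on two letters.
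\end{abstract}

\section{Introduction and main results}
A substitution $\zeta$ replaces each letter of a finite alphabet by a nonempty word. It defines the subshift $X$ of two-sided sequences all of whose factors appear in the words $\zeta^k(a)$. We always assume that $\zeta$ is primitive and \emph{aperiodic}, that is, $X$ is infinite. Then $X$ is minimal and uniquely ergodic; a general reference is Queff\'elec's book~\cite{Q}. The subshift is \emph{topologically mixing} if any two of its factors occur at every sufficiently large distance from each other. This implies weak mixing, since eigenfunctions can be chosen continuous by a theorem of Host~\cite{H}.

Two classical examples are
\begin{equation}\label{eqn_examples}
\zeta_1:\ \mathtt0\mapsto\mathtt{001},\ \mathtt1\mapsto\mathtt{11100},
\qquad
\zeta_2:\ \mathtt0\mapsto\mathtt{001},\ \mathtt1\mapsto\mathtt{11001}.
\end{equation}
They have the same matrix, with eigenvalues $4$ and $1$, and both are weakly mixing. The first one is topologically mixing and the second one is not; see Dekking and Keane~\cite{DK} and Petersen and Shapiro~\cite{PS}.

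Let $\lambda>|\theta_2|\ge|\theta_3|\ge\cdots$ be the moduli of the eigenvalues of the substitution matrix. If $|\theta_2|<1$, the subshift is not weakly mixing. Kenyon, Sadun, and Solomyak~\cite[Theorem~1.2]{KSS} proved the following result.

\begin{theoremA}
Let $\zeta$ be a primitive aperiodic substitution on $\{\mathtt0,\mathtt1\}$ such that $|\theta_2|>1$. Then $X$ is topologically mixing if and only if $|\zeta^k(\mathtt0)|$ and $|\zeta^k(\mathtt1)|$ are coprime for all $k\ge1$.
\end{theoremA}

In the borderline case $|\theta_2|=1$, which contains~\eqref{eqn_examples}, they obtained partial results only. See also Miro, Rust, Sadun, and Tadeo~\cite{MRST} for the state of the classification. Other aspects of the borderline case are better understood: the discrepancy was determined by Adamczewski~\cite{A}, ergodic sums were studied by Bressaud, Bufetov, and Hubert~\cite{BBH}, and rates of weak mixing for Salem substitutions by Marshall-Maldonado and Solomyak~\cite{MS}.

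We treat all substitutions with $|\theta_2|\le1$, on any number of letters and without an irreducibility assumption. For these, $\lambda$ is a Salem number or a Pisot number (possibly a rational integer).

Give the letters lengths according to a positive left eigenvector of the matrix, and call the total length of a word its \emph{Perron length}. Thus $\zeta$ multiplies Perron lengths by $\lambda$. The \emph{width} $\omega(n)$ is the difference between the largest and the smallest Perron length of a factor having $n$ letters. On two letters, it is a constant multiple of the range of the number of $\mathtt0$s in such factors, which is the quantity at the centre of~\cite{KSS}. A nonempty word is a \emph{return word} if it occurs in $X$ followed by its own first letter.

\begin{theorem}\label{thm_main}
Let $\zeta$ be a primitive aperiodic substitution such that $|\theta_2|\le1$.
\begin{enumerate}
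\item[(a)] If $\lambda$ is a Pisot number, and $w$ is any return word, the following statements are equivalent.
\begin{enumerate}
\item[(i)] $X$ is topologically mixing.
\item[(ii)] $X$ is weakly mixing and $\omega(n)\to\infty$.
\item[(iii)] $X$ is weakly mixing and $\bigl(\omega(|\zeta^k(w)|)\bigr)_{k\ge0}$ is unbounded.
\end{enumerate}
\item[(b)] If $\lambda$ is a Salem number, $X$ is topologically mixing if and only if it is weakly mixing.
\end{enumerate}
\end{theorem}

Statement (iii) concerns a single sequence of lengths. This allows us to test it by a weighted version of Solomyak's overlap algorithm~\cite{S}.

\begin{theorem}\label{thm_decide}
There is an algorithm that decides, given a primitive aperiodic substitution with $|\theta_2|\le1$, whether its subshift is topologically mixing. Topological mixing is also decidable for all primitive aperiodic substitutions on two letters.
\end{theorem}

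The case $|\theta_2|>1$ on three or more letters is not considered here.

\bigskip\noindent\textbf{Plan of the paper.}
Section~\ref{sec_tools} studies the distances at which a factor fails to recur, and introduces an averaged discrepancy that is exactly self-similar. Section~\ref{sec_pisot} deals with Pisot numbers. In Section~\ref{sec_salem} we show that, for a Salem number, the conjugates of the Perron length of a factor can be prescribed up to a bounded error, and deduce part~(b). The algorithm is given in Section~\ref{sec_decide}.

\section{The lengths of factors}\label{sec_tools}
\subsection{An auxiliary substitution}
Passing to a power of $\zeta$ changes neither $X$ nor $\omega$. We may therefore assume that $\zeta(o)$ begins with $o$ for some letter $o$. Cut the elements of $X$ in front of each $o$, and denote the finitely many resulting blocks by $\varphi(a)$, for $a\in A$. The relation $\varphi\tau=\zeta\varphi$ defines a substitution $\tau$ on $A$, which is primitive, aperiodic, and computable (Durand~\cite{D}). Let $Y$ be its subshift, $T$ the shift, and $M$ the matrix of $\tau$. The elements of $X$ are the shifts of the sequences $\varphi(y)$, and the elements of $Y$ are the shifts of the sequences $\tau y$, where $y\in Y$.

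The numbers of occurrences of a fixed word in the images of the letters under $\zeta^k$ form a row vector $N_k$. If $M_\zeta$ is the matrix of $\zeta$, then $N_{k+1}=N_kM_\zeta+O(1)$, so that $N_k$ differs from a constant vector times $\lambda^k$ by a polynomially bounded error. Applying this to the words $\varphi(a)o$, we obtain the same statement for $M^k$. Hence the eigenvalues of $M$ other than $\lambda$ have modulus at most $1$. By Kronecker's theorem, those that are not conjugate to $\lambda$ are zero or roots of unity.

Passing to a further power, we arrange that $\lambda\ge2$, that these roots of unity equal $1$, and that
\begin{equation}\label{eqn_proper}
\begin{gathered}
\text{all words $\tau(b)$ begin with the same letter $a_0$,}\\
\text{and each of them contains every letter in a non-final position.}
\end{gathered}
\end{equation}

We write $[\alpha]\in\Z^A$ for the vector counting the letters of a word $\alpha$. For $y\in Y$, put $[y]_i=[y_0\cdots y_{i-1}]$ if $i\ge0$, and $[y]_i=-[y_i\cdots y_{-1}]$ if $i<0$. Set
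\[D=\bigl\{[y]_i:y\in Y,\ i\in\Z\bigr\}.\]
Let $\ell$ be the linear form with $\ell([a])=|\varphi(a)|$, and $\ell_j=\ell M^j$. Let $e$ and $p$ be the right and left eigenvectors for $\lambda$ with $\ell(e)=p(e)=1$. Their entries lie in $\Q(\lambda)$, and
\[R=p(\Z^A)\]
is a finitely generated subgroup of $\Q(\lambda)$ of full rank. We abbreviate $p([\alpha])$ to $p(\alpha)$, and normalise Perron lengths so that $\varphi(\alpha)$ has length $p(\alpha)$. Put $q=\ell-p$.

We decompose $\R^A=\R e\oplus W\oplus S$ into invariant subspaces, where $W$ belongs to the eigenvalues of modulus $1$, and $S$ to those of smaller modulus. Let $\pi$ be the projection onto $W$, and $W_1\subseteq W$ the generalised eigenspace for the eigenvalue $1$. Repeated desubstitution writes each $v\in D$ as a sum $\sum_{k\le K}M^kb_k$, with bounded $b_k$ and $K=O(\log(2+|v|))$. Therefore
\begin{equation}\label{eqn_growth}
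v=p(v)e+\pi v+O(1),\qquad |\pi v|=O\bigl(\log^{|A|}(2+|v|)\bigr)\qquad(v\in D).
\end{equation}
Moreover,
\begin{equation}\label{eqn_levels}
\ell_j=\lambda^jp+qM^j,\qquad qM^j=O(\lambda^{j/2}).
\end{equation}

A sequence $y\in Y$ defines a tiling of $\R$, with \emph{cut points} $c_i=p([y]_i)$ and with the letter $y_i$ on the tile $[c_i,c_{i+1})$. We set $P_y(z)=[y]_i$ for $z$ in this tile. Fix a number $L$ that is larger than all tile lengths.

\subsection{Missing distances}
Fix a factor $U$ of $X$, and let $E$ be the set of integers $n$ such that no element of $X$ contains $U$ at both positions $0$ and $n$. Any two factors are contained in a common one. Thus $X$ is topologically mixing if and only if $E$ is finite for each $U$.

If $X$ is weakly mixing, then $E$ has \emph{Banach density zero}: it has $o(N)$ elements in an interval of length $N$, uniformly in the position of the interval. This is Wiener's lemma, applied to the indicator function of the cylinder of $U$. Our task is to obtain many elements of $E$ from a single large one.

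Given $n$, we call the number
\[\lambda^{-j}\bigl(\ell_j(v)-n\bigr)\]
the \emph{offset of $v\in D$ at level $j$}.

\begin{lemma}\label{lem_descent}
There is $\kappa>0$ such that the following holds for all large $j$. If $n\in E$, and $v\in D$ has offset in $[-\kappa,\kappa]$ at level $j$, then $n-\ell_j(v)\in E$.
\end{lemma}
\begin{proof}
Suppose that $s=n-\ell_j(v)\notin E$. Some factor of length $|s|+|U|$ contains two copies of $U$ at distance $|s|$. Since $X$ is linearly recurrent~\cite{DHS}, this factor appears in $\varphi\tau^{j-1}(a_0)$, provided that $\kappa$ is small and $j$ is large. The latter word is a prefix of each $\varphi\tau^j(a)$, so it occurs at two positions that differ by $\ell_j(v)$. Choosing one copy of $U$ in each occurrence, we realise the difference $s+\ell_j(v)=n$.
\end{proof}

The next lemma says that almost any offset can be turned into a prescribed one. For a set $\cN\subseteq\R$, let $\cN(\varepsilon)$ be its open $\varepsilon$-neighbourhood and $|\cN|$ its Lebesgue measure.

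\begin{lemma}\label{lem_null}
Let $C>0$, and let $O$ be a nonempty bounded open interval. There is a compact null set $\cN$ with the following property. For each $\varepsilon>0$ there are finitely many pairs $(k,b)\in\Z_{\ge0}\times\Z^A$ such that, for large $j$ and all $n$, whenever $v\in D$ has offset in $[-C,C]\setminus\cN(\varepsilon)$ at level $j$, one of the vectors $M^kv-b$ lies in $D$ and has offset in $O$ at level $j-k$.
\end{lemma}
\begin{proof}
For $y\in Y$, let $\cN_y$ be the set of $x\in[-C,C]$ such that $\lambda^kx-c\notin O$ for all $k\ge0$ and all cut points $c$ of $\tau^ky$. This set is closed. Every interval of length $(L+|O|)\lambda^{-k}$ contains an interval of length $|O|\lambda^{-k}$ disjoint from it, so it has no density points. It depends only on a bounded number of letters of $y$. Hence $\cN=\bigcup_y\cN_y$ is a compact null set.

Let $v=[y]_i$ have offset $x\in[-C,C]\setminus\cN(\varepsilon)$. There are $k$ and $b=[\tau^ky]_{i'}$ such that $\lambda^kx-p(b)\in O$. By compactness, finitely many pairs $(k,b)$ suffice, and the distance to the ends of $O$ can be bounded below. We have $M^kv-b\in D$, and by~\eqref{eqn_levels} its offset is $\lambda^kx-p(b)+o(1)$ as $j\to\infty$.
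\end{proof}

When the eigenvalue $1$ contributes to the lengths, prescribing offsets is all that we need.

\begin{proposition}\label{prp_progression}
Assume that $\ell$ does not vanish on $W_1$. Suppose that, for each nonempty bounded open interval $O$, there are arbitrarily large $j$ for which some $n\in E$ and $v\in D$ give an offset in $O$ at level $j$. Then $X$ is not weakly mixing.
\end{proposition}
\begin{proof}
Let $\Lambda$ be the quotient of $\Z^A$ by the common kernel of the forms $\ell_j$, $j\ge0$. It is a free abelian group on which $M$, $\ell_j$, and $p$ are defined. Take an integer vector in $W_1$ with nonzero image in $\Lambda$, and apply $M-1$ as long as the image stays nonzero. This yields $d\in\Lambda\setminus\{0\}$ such that $Md=d$. Consequently,
\[p(d)=0\quad\text{and}\quad\ell_j(d)=\ell(d)\ne0\quad\text{for all }j.\]

\smallskip\noindent\textbf{First step: the image of $D$ contains long progressions with difference~$d$.}
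We use a product estimate for exponential sums, of the kind found in Bufetov and Solomyak~\cite{BS}. For a character $\chi$ of $\Lambda$, let $S_k(b)$ be the sum of $\chi([\alpha])$ over all prefixes $\alpha\ne\tau^k(b)$ of $\tau^k(b)$. Then
\[S_{k+2}(b)=\sum_{\tau^2(b)=\alpha b'\cdots}\chi\bigl(M^k[\alpha]\bigr)S_k(b').\]
Suppose that $|\chi(d)-1|\ge\delta>0$. Since $d=M^{k+1}d$, there is a letter $a$ for which $|\chi(M^{k+1}[a])-1|$ is bounded below, in terms of $\delta$ and $d$ only. By~\eqref{eqn_proper}, the sum has two terms with $b'=a_0$ whose vectors $[\alpha]$ differ by $M[a]$. These terms partly cancel. Thus $\max_b|S_k(b)|/(\lambda^kp(b))$ is multiplied by at most a constant smaller than $1$ when $k$ increases by $2$. We obtain $S_k(a_0)=O(\lambda^{(1-\eta)k})$, uniformly in such $\chi$, with $\eta=\eta(\delta)>0$.

For $v\in\Lambda$, let $\nu(v)$ count the pairs of prefixes in the sum $S_k(a_0)$ whose vectors differ by $v$. The function $\nu$ is supported on the image of $D$. Its total mass is of order $\lambda^{2k}$, and by~\eqref{eqn_growth} its support has at most $\lambda^kk^{O(1)}$ elements. Therefore $\|\nu\|_2^2\ge\lambda^{3k}k^{-O(1)}$. By Parseval's identity, $\int|S_k(a_0)|^2\,d\chi=O(\lambda^k)$ and
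\[\|\nu(\cdot+d)-\nu\|_2^2=\int|S_k(a_0)|^4\,|\chi(d)-1|^2\,d\chi\le\delta^2\|\nu\|_2^2+O\bigl(\lambda^{(3-2\eta)k}\bigr).\]
As $\delta$ is arbitrary, for each $N$ and large $k$ we get
\[\sum_{1\le i\le N}\|\nu(\cdot+id)-\nu\|_2^2<\|\nu\|_2^2.\]
Hence some $v$ in the support satisfies $\nu(v+id)>0$ for all $i\le N$. In other words, there are $v_0,\ldots,v_N\in D$ such that $v_i=v_0+id$ in $\Lambda$.

\smallskip\noindent\textbf{Second step: moving the progression into $E$.}
Choose $k$ such that $|p(v_0)|<\kappa\lambda^k/2$, and put $O=\{x:|\lambda^kx+p(v_0)|<\kappa/2\}\subseteq[-\kappa,\kappa]$. Take $n$, $v$, and a large $j$ as in the hypothesis. By Lemma~\ref{lem_descent}, $s=n-\ell_j(v)$ belongs to $E$. With respect to $s$, each $v_i$ has offset in $[-\kappa,\kappa]$ at level $j-k$, by~\eqref{eqn_levels}. A second application of the lemma gives
\[s-\ell_{j-k}(v_0)-i\,\ell(d)\in E\qquad(0\le i\le N).\]
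The difference $\ell(d)$ does not depend on $N$, so $E$ does not have Banach density zero.
\end{proof}

\subsection{An averaged discrepancy}
The function $\pi P_y$ measures the deviation of letter counts from their means. It is self-similar only up to a bounded error, which accumulates under iteration. We remove this error by averaging. For eigenvalues of modulus greater than $1$, the corresponding objects are Bufetov's finitely additive measures~\cite{B}.

In what follows, $I$ and $J$ are compact intervals of positive length, and $\av_I$ is the mean value over $I$. The function
\[g_y(z)=\pi P_{\tau y}(\lambda z)-M\pi P_y(z)\]
is bounded. It depends only on the letter of the tile containing $z$ and on the position of $z$ in that tile. By~\eqref{eqn_growth}, there is a constant $\bar g\in W$ such that $\av_Ig_y=\bar g+O(|I|^{-1/2})$. The negative powers of $M$ on $W$ grow at most polynomially, so we may define
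\[\Phi_y(I)=\av_I\pi P_y+\sum_{k\ge0}M^{-k-1}\bigl(\av_{\lambda^kI}g_{\tau^ky}-\bar g\bigr).\]
This is a continuous function of $y$ and of the endpoints of $I$. It depends only on the tiles meeting the convex hull of $I\cup\{0\}$. If $I$ is cut into subintervals, then $\Phi_y(I)$ is the mean of their values, weighted by length. The definition also gives
\begin{align}
\Phi_y(I)&=\av_I\pi P_y+O(1)\qquad\text{for }|I|\ge1,\label{eqn_Phi_approx}\\
\Phi_{\tau y}(\lambda I)&=M\Phi_y(I)+\bar g,\label{eqn_Phi_scale}\\
\Phi_{T^iy}(I-c_i)&=\Phi_y(I)-\pi[y]_i.\label{eqn_Phi_shift}
\end{align}
For real $t$, we put
\[\Psi_t(y,I)=\Phi_y(I+t)-\Phi_y(I).\]
This quantity does not depend on the choice of the origin, and
\begin{equation}\label{eqn_Psi_scale}
\Psi_{\lambda t}(\tau y,\lambda I)=M\Psi_t(y,I).
\end{equation}

By minimality, we can fix $H\ge2L+2$ so large that every interval of length $H/2$, in any of our tilings, contains a copy of each patch formed by the tiles that meet an interval of length $2$. Then, for $|t|\le1$, $y\in Y$, and $|J|\ge H/2$,
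\begin{equation}\label{eqn_local}
\text{every value of $\Psi_t$ is a mean of values $\Psi_t(y,I)$ with $I\subseteq J$.}
\end{equation}
Indeed, it suffices to cut the interval in question into pieces of length at most $1$.

\begin{lemma}\label{lem_nonconstant}
If $u$ is a nonzero linear form on $W$ and $t\ne0$, then $u\Psi_t$ is not constant.
\end{lemma}
\begin{proof}
If $u\Psi_t$ were constant, the constant would be zero, as $\Phi_y(I+Nt)=o(N)$. Then $z\mapsto u\Phi_y(I+z)$ would be periodic, and $u\pi$ would be bounded on $D$ by~\eqref{eqn_Phi_approx} and minimality.

On the other hand, $uM^k$ does not tend to zero, and the vectors $[\alpha]$ of the prefixes $\alpha\ne\tau(a_0)$ of $\tau(a_0)$ span $\R^A$. For one of these prefixes, infinitely many of the numbers $uM^k\pi[\alpha]$ have the same sign and are bounded away from zero. If $k_i\ge k_{i+1}+2$ for all $i$, then $\tau^{k_1}(\alpha)\cdots\tau^{k_N}(\alpha)$ is a factor of $Y$, by~\eqref{eqn_proper}. So $u\pi$ is unbounded on $D$.
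\end{proof}

The following lemma is the reason why one sequence of lengths suffices in Theorem~\ref{thm_main}.

\begin{lemma}\label{lem_zeroone}
Let $F$ be a linear map from $W$ to a Euclidean space such that $|FMv|=|Fv|$ for all $v\in W$. If $F\Psi_t$ is bounded for some real $t\ne0$, then it is bounded for each $t\in R$.
\end{lemma}
\begin{proof}
The numbers $t$ for which $F\Psi_t$ is bounded form a group $\mathcal T$. We have $\lambda\mathcal T=\mathcal T$ by~\eqref{eqn_Psi_scale}, and so $\mathcal T$ is dense in $\R$.

Let $a\in A$ and $r=\lambda^kp(a)$, where $k$ is so large that $\lambda^{k-1}p(a_0)>H$. Apply $\tau^k$ to a sequence with the letter $a$ at position $0$. In the resulting tiling $y$, both $0$ and $r$ are cut points followed by $\tau^{k-1}(a_0)$. Choose $t\in\mathcal T\cap[r,r+1]$. By~\eqref{eqn_Phi_shift},
\[\Psi_t(y,I)=\Psi_{t-r}(y,I)+\pi M^k[a]\qquad\text{for }I\subseteq[0,H/2].\]
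Now~\eqref{eqn_local} gives $t-r\in\mathcal T$. Hence $r\in\mathcal T$, and $p(a)\in\mathcal T$.
\end{proof}

\subsection{Overlaps}
We recall a construction from~\cite{S}. Given $t>0$, $y\in Y$, and $z\in\R$, let $a$ and $b$ be the letters of the tiles containing $z$ and $z+t$, and set
\[v=P_y(z+t)-P_y(z),\qquad x=p(v)-t.\]
The triple $(a,b,x)$ is an \emph{overlap for $t$}, occurring with the vector $v$. The points $z$ giving the same two tiles form a translate of $[0,p(a))\cap[x,x+p(b))$.

Under $\tau$, this interval is stretched and cut into pieces. The overlaps for $\lambda t$ that arise are the \emph{children} of $(a,b,x)$. They are the triples $(a',b',x')$ with a nonempty interval, where $\tau(a)=\alpha a'\cdots$ and $\tau(b)=\beta b'\cdots$, and where the new number and vector are
\begin{equation}\label{eqn_children}
x'=\lambda x+p(\beta)-p(\alpha),\qquad v'=Mv+[\beta]-[\alpha].
\end{equation}
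Every overlap for $\lambda t$, with each of its vectors, is obtained in this way.

\section{The Pisot case}\label{sec_pisot}
In this section $\lambda$ is a Pisot number, so that $W=W_1$. The conjugates of $p$ other than $p$ itself vanish on $\R e\oplus W$, and are therefore bounded on $D$. Since the Minkowski embedding of $R$ is a lattice, it follows that $p(D)$ is uniformly discrete.

\subsection{Divergence of the width}
Let $u$ be the restriction of $\ell$ to $W$. By~\eqref{eqn_growth}, $q-u\pi$ is bounded on $D$. Define
\[\Delta(t)=\sup_{y,z}\bigl|u\pi\bigl(P_y(z+t)-P_y(z)\bigr)\bigr|.\]
A bounded change of $t$ changes $\Delta(t)$ by a bounded amount. We also have
\begin{equation}\label{eqn_compare}
\omega(n)+1\asymp\Delta(n)+1.
\end{equation}
To see this, note that the factors with $n$ letters have mean Perron length $n$. So $\omega(n)+1$ is comparable to $1+\max|q(v)|$, where $v\in D$ and $\ell(v)=n+O(1)$. For $\Delta(n)$ the condition is $p(v)=n+O(1)$ instead. We pass from either condition to the other one by adding or removing $O(|q(v)|+1)$ letters at the end of a word. By~\eqref{eqn_growth}, this changes $q(v)$ by at most $|q(v)|/2+O(1)$.

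\begin{proposition}\label{prp_width}
Let $t\in R$ be positive. The width $\omega(n)$ fails to tend to infinity if and only if $uM=u$ and the sequence $\bigl(\Delta(\lambda^kt)\bigr)_{k\ge0}$ is bounded.
\end{proposition}
\begin{proof}
Sufficiency follows from~\eqref{eqn_compare}. Conversely, suppose that $\Delta(n_i)$ is bounded, where $n_i\to\infty$. Write $n_i=\lambda^{k_i}s_i$ with $s_i\in[1,\lambda]$. We may assume that $s_i\to s$. By~\eqref{eqn_Phi_approx} and~\eqref{eqn_Psi_scale}, there is a constant $B$ such that
\begin{equation}\label{eqn_bounded}
\bigl|uM^{k_i}\Psi_{s_i}(y,I)\bigr|\le B\qquad\text{whenever }\lambda^{k_i}|I|\ge1.
\end{equation}
Assume that $uM\ne u$, and let $m\ge1$ be maximal with $u(M-1)^m\ne0$. Dividing~\eqref{eqn_bounded} by $\binom{k_i}m$ and passing to the limit, we get $u(M-1)^m\Psi_s=0$. This contradicts Lemma~\ref{lem_nonconstant}.

Therefore $uM=u$, and~\eqref{eqn_bounded} shows that $u\Psi_s$ is bounded. By Lemma~\ref{lem_zeroone}, so is $u\Psi_t$. The functions $u\Psi_{\lambda^kt}$ all take the same values, and the claim follows from~\eqref{eqn_Phi_approx}.
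\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}\,(a)}
\textbf{Equivalence of (ii) and (iii).}
Clearly (ii) implies (iii). Suppose that $\omega(n)$ does not tend to infinity. Images of return words are return words, so it is enough to disprove (iii) for our power of $\zeta$ and an arbitrary return word $w$.

For large $h$, the image under $\zeta^h$ of the first letter of $w$ contains $o$. Hence $\zeta^h(w)$ is a cyclic shift of $\varphi(\alpha)$, for a factor $\alpha$ of $Y$. By Proposition~\ref{prp_width} we have $uM=u$, and thus
\[|\zeta^{h+k}(w)|=\ell_k([\alpha])=\lambda^kp(\alpha)+O(1).\]
The same proposition and~\eqref{eqn_compare} show that $\omega$ is bounded along these lengths.

\medskip\noindent\textbf{The implication (i)$\Rightarrow$(ii).}
Suppose that $\omega(n_i)\le B$, where $n_i\to\infty$, and fix a large $j$. By Moss\'e's recognisability theorem~\cite{M}, the boundaries of the blocks $\tau^j(a)$ are determined by bounded contexts. So there is a factor $U$ of $X$ such that the word leading from one occurrence of $U$ to another always has Perron length in $\lambda^jp(D)$.

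For $0\le m\le\lambda^j$, each factor with $n_i+m$ letters has Perron length $n_i+m+O(B+\lambda^{j/2})$. As $p(D)$ is uniformly discrete, only $O(B+\lambda^{j/2})$ of the numbers $n_i+m$ can lie outside $E$. If $j$ was chosen large enough, $E$ is therefore infinite.

\medskip\noindent\textbf{The implication (ii)$\Rightarrow$(i).}
Assume (ii), and suppose that $E$ is infinite for some $U$. By~\eqref{eqn_compare} we have $u\ne0$. We obtain a contradiction by checking the hypothesis of Proposition~\ref{prp_progression}.

Given $O$, take $\cN$ from Lemma~\ref{lem_null}, with $C=L$. Since $p(D)$ is uniformly discrete, there is $\varepsilon>0$ such that $p(D)-\cN(2\varepsilon)$ contains no interval of length $1$. Fix a large $j$, and then a large $n\in E$.

Consider a sequence $\varphi\tau^j(y)$, cut into the blocks $\varphi\tau^j(y_i)$. If the positions $s$ and $s+n$ lie in the blocks with indices $i$ and $i'$, we put $v_s=[y]_{i'}-[y]_i$. The offset of $v_s$ lies in $[-L,L]$, and it equals
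\[p(v_s)-t_s,\qquad\text{where}\quad t_s=\lambda^{-j}\bigl(n-qM^jv_s\bigr).\]
By~\eqref{eqn_levels}, we have $|t_{s+1}-t_s|=O(\lambda^{-j/2})<\varepsilon$. On the other hand, $\lambda^jt_s$ differs by $O(\lambda^j)$ from the Perron length of the factor between the positions $s$ and $s+n$. The values $t_s$ thus have diameter at least $\lambda^{-j}\omega(n)-O(1)$, which exceeds $1$ for large $n$.

It follows that some $t_s$ lies outside $p(D)-\cN(\varepsilon)$. The offset of $v_s$ is then outside $\cN(\varepsilon)$, and Lemma~\ref{lem_null} provides an offset in $O$ at a level $j-O(1)$.\qed

\section{The Salem case}\label{sec_salem}
Now let $\lambda$ be a Salem number of degree $2m+2$. For $r\in\Q(\lambda)$, let $r^\dagger$ be the image of $r$ under $\lambda\mapsto\lambda^{-1}$. Let $r^*\in\C^m$ consist of its images under the nonreal embeddings, one from each conjugate pair. Then $r\mapsto(r,r^\dagger,r^*)$ maps $R$ onto a lattice, and $p(v)^\dagger$ is bounded on $D$. Coordinatewise multiplication by $\lambda^*$ is an isometry of $\C^m$, on which we use the real inner product.

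The map $v\mapsto p(v)^*$ extends to a linear surjection $F:\R^A\to\C^m$, which satisfies $F=F\pi$ and $FM=\lambda^*F$. Most of the work goes into the following statement.

\begin{proposition}\label{prp_dense}
There are constants $C$ and $j_0$, and for each $\rho>0$ a number $K(\rho)$, with the following property. If $j\ge j_0$, $n\ge\lambda^{j+K(\rho)}$, and $z\in\C^m$ satisfies $|z|\le\rho$, then some $v\in D$ has offset in $[-C,C]$ at level $j$ and satisfies $|p(v)^*-z|\le C$.
\end{proposition}

It is essential that $C$ depends neither on $j$ nor on $\rho$.

\subsection{Pairs of tilings}
\begin{lemma}\label{lem_unbounded}
For each real $t\ne0$, the function $F\Psi_t$ is unbounded.
\end{lemma}
\begin{proof}
Otherwise, by Lemma~\ref{lem_zeroone}, it is bounded for $t=p(a_0)$. Consider the overlaps for all numbers $\lambda^kt$, $k\ge0$. By~\eqref{eqn_Phi_approx} and~\eqref{eqn_Psi_scale}, their vectors $v$ have bounded $p(v)^*$. Hence all conjugates of $x=p(v)-\lambda^kt\in R$ are bounded, and there are only finitely many overlaps.

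Fix $y$, and consider the distribution of the overlap for $\lambda^kt$ in $\tau^ky$ at a uniformly chosen point of $[0,\lambda^kZ]$. Let $Z\to\infty$ along a sequence for which this distribution converges when $k=0$. Then it converges for each $k$, to $\mu_k=\mu_0Q^k$, where the stochastic matrix $Q$ records the relative lengths of the children.

The function $F\bigl(P_{\tau^ky}(z+\lambda^kt)-P_{\tau^ky}(z)\bigr)$ has mean value zero, by~\eqref{eqn_growth}. So the expectation of $x^*$ under $\mu_k$ equals $-(\lambda^kt)^*$. The powers of a stochastic matrix converge along some arithmetic progression. The sequence $(\lambda^kt)^*$ does not, because the coordinates of $\lambda^*$ have modulus $1$ and are not roots of unity.
\end{proof}

A \emph{frame} is a quadruple $(y,y',x,J)$, where $y,y'\in Y$, $|x|\le L$, $0\in J$, and $H\le|J|\le\lambda H$. We think of the tiling $y$ and the tiling $y'$ translated by $x$, both observed on $J$, and we call $x$ the \emph{offset} of the frame. The frames form a compact space. To each of them we attach the function
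\[G(I)=F\Phi_{y'}(I-x)-F\Phi_y(I)\qquad(I\subseteq J).\]
Note that $G(J)=O(1)$. All constants in this section are independent of the frame.

Let $I\subseteq J$. Choose $k\ge0$ such that $H\le\lambda^k|I|\le\lambda H$, a cut point $c\in\lambda^kI$ of $\tau^ky$, and a cut point $c'$ of $\tau^ky'$ such that
\[x_1=\lambda^kx+r\in(-L,L),\qquad\text{where}\quad r=c'-c.\]
Moving the origins of the two tilings to $c$ and $c'$, we obtain a frame with offset $x_1$ and interval $\lambda^kI-c$. We call it a \emph{subframe} over $I$, of \emph{depth} $k$ and \emph{displacement} $(\lambda^{-k}r)^*$. By~\eqref{eqn_Phi_scale} and~\eqref{eqn_Phi_shift}, its function $G_1$ satisfies
\begin{equation}\label{eqn_subframe}
G_1(\lambda^kI'-c)=(\lambda^*)^kG(I')-r^*\qquad(I'\subseteq I).
\end{equation}
In particular,
\begin{equation}\label{eqn_displacement}
G(I)=(\lambda^{-k}r)^*+O(1).
\end{equation}
A frame is a \emph{trap} if its function $G$ is bounded.

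\begin{lemma}\label{lem_frames}
\leavevmode
\begin{enumerate}
\item[(a)] The set $\Xi$ of offsets of traps is finite.
\item[(b)] For each $N$ there are a number $\rho_N$ and a finite set $R_N\subseteq R$ as follows. If a subframe has displacement of norm at least $\rho_N$, then there are $N$ subframes of the same depth, with distinct offsets, whose numbers $r$ differ from the given one by elements of $R_N$.
\item[(c)] If a frame is not a trap, and $u\in\C^m$ is a unit vector, then there is $I\subseteq J$ such that $\langle u,G(I)-G(J)\rangle>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We divide the frames into finitely many classes, in such a way that two frames $(y,y',x,J)$ and $(\tilde y,\tilde y',\tilde x,\tilde J)$ of one class satisfy $|x-\tilde x|\le1$ and $|J\cap\tilde J|\ge H/2$, and their respective tilings agree on $[-\lambda H-L,\lambda H+L]$. For such frames,
\begin{equation}\label{eqn_similar}
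G(I)-\tilde G(I)=F\Psi_{\tilde x-x}(y',I-\tilde x)\qquad(I\subseteq J\cap\tilde J).
\end{equation}
If both are traps, then~\eqref{eqn_local} and Lemma~\ref{lem_unbounded} give $x=\tilde x$. This proves (a).

For (b), let the given subframe lie over $I$ and have depth $k$. Since $\lambda\ge2$, we can cut $J$ into intervals with lengths between $H\lambda^{-k}$ and $H\lambda^{1-k}$. The mean of their $G$-values is $G(J)=O(1)$. So one of them, $I'$, satisfies $|G(I')-G(I)|\ge|G(I)|-O(1)$.

Move $I$ to $I'$ through intervals of such lengths, shifting the endpoints by at most $\lambda^{-k}$ at a time, and choose a subframe of depth $k$ over each. In each step the cut points $c$ and $c'$ move a bounded distance, so $r$ changes by an element of a fixed finite set. If $\rho_N$ is large, then~\eqref{eqn_displacement} shows that $r$ takes at least $N$ values. The first $N$ distinct values differ from the initial one by sums of at most $N$ steps.

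If (c) fails, then $\langle u,G\rangle$ is constant, since $G(J)$ is the mean over any partition of $J$. As $G$ is unbounded, (b) yields two subframes of the same depth $k$ that belong to the same class and have different offsets. By~\eqref{eqn_subframe}, \eqref{eqn_similar}, and~\eqref{eqn_local}, the function $\langle(\lambda^*)^ku,F\Psi_t\rangle$ is constant for some $t\ne0$. This contradicts Lemma~\ref{lem_nonconstant}.
\end{proof}

\subsection{Moving in a given direction}
The gain in part (c) need not be uniform near a trap. We show that only a bounded region of $\C^m$ is affected by this difficulty.

\begin{lemma}\label{lem_step}
There are constants $c_1,C_1>0$, and for each frame a point $z_0\in\C^m$, with the following property. If $I\subseteq J$ satisfies $|G(I)-z_0|>C_1$, and $u$ is a unit vector, then there is $I'\subseteq I$ such that
\[|G(I')-G(I)|\le C_1\quad\text{and}\quad\langle u,G(I')-G(I)\rangle\ge c_1.\]
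\end{lemma}
\begin{proof}
Put $z_0=-x^*$ if $x\in\Q(\lambda)$, and $z_0=0$ otherwise. Let $I_0=I$, and let $I_{i+1}$ be a half of $I_i$ such that $\langle u,G(I_{i+1})\rangle\ge\langle u,G(I_i)\rangle$. Over each $I_i$, choose a subframe of minimal depth $k_i$, with offset $x_i=\lambda^{k_i}x+r_i$. The numbers $h_i=k_{i+1}-k_i$ lie in $\{0,1\}$. Comparing the chosen cut points, we see that
\[r_{i+1}=\lambda^{h_i}r_i+d_i,\qquad x_{i+1}=\lambda^{h_i}x_i+d_i,\]
where $d_i$ lies in a fixed finite set $R'\subseteq R$.

Choose $\delta>0$ such that each nonzero number $\xi'-\lambda^h\xi-d$, where $\xi,\xi'\in\Xi$, $h\in\{0,1\}$, and $d\in R'$, has modulus greater than $(1+\lambda)\delta$. Let $N\le\infty$ be the first index such that $\dist(x_N,\Xi)\ge\delta$. For $i<N$, write $x_i=\xi_i+\eta_i$ with $\xi_i\in\Xi$ and $|\eta_i|<\delta$. By the choice of $\delta$,
\[\xi_{i+1}=\lambda^{h_i}\xi_i+d_i\quad\text{and}\quad\eta_{i+1}=\lambda^{h_i}\eta_i\qquad(i+1<N).\]
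If $N$ exceeds a certain constant, one of the values $\xi_i$ occurs at two different depths. It then lies in $\Q(\lambda)$, and so do all the $\xi_i$. The number $\lambda^{-k_i}(r_i-\xi_i)$ does not depend on $i<N$, and $\Xi$ is finite. Thus~\eqref{eqn_displacement} gives $G(I_i)=G(I)+O(1)$ for $i<N$. A single halving changes $G$ by $O(1)$. Therefore, whether $N$ is large or not,
\[G(I_N)=G(I)+O(1)\qquad\text{if }N<\infty.\]

\noindent\textbf{The case $N=\infty$.}
The numbers $\eta_i$ are bounded, so they vanish. Hence $\lambda^{k_0}x+r_0=\xi_0\in\Q(\lambda)$. By~\eqref{eqn_displacement} we get $G(I)=-x^*+O(1)$, which is excluded if $C_1$ is large.

\smallskip\noindent\textbf{The case $N<\infty$.}
The frames whose offset has distance at least $\delta$ from $\Xi$ form a compact set without traps. By continuity, Lemma~\ref{lem_frames}\,(c) holds on this set, for all unit vectors, with a gain of at least some $c_1>0$ and a bounded change of $G$. We apply this to the subframe over $I_N$ and the vector $(\lambda^*)^{k_N}u$, and use~\eqref{eqn_subframe}.
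\end{proof}

\begin{lemma}\label{lem_net}
There is a constant $C_2$ such that, for each frame that is not a trap, every point of $\C^m$ is within $C_2$ of the displacement of a subframe.
\end{lemma}
\begin{proof}
Let $f(z)$ be the distance from $z$ to the set of values of $G$. By~\eqref{eqn_displacement}, it suffices to bound $f$. Put $B=C_1^2/c_1$, and suppose that $f(z)>B$. If $|G(I)-z_0|>C_1$, we apply Lemma~\ref{lem_step} in the direction of $z-G(I)$ and obtain
\[|z-G(I')|^2\le|z-G(I)|^2-2c_1B+C_1^2=|z-G(I)|^2-C_1^2.\]
So the values of $G$ that nearly realise $f(z)$ lie within $C_1$ of $z_0$. We conclude that each $z$ satisfies
\[f(z)\le B\qquad\text{or}\qquad f(z)\ge|z-z_0|-C_1.\]
On the connected set $\{z:|z-z_0|>B+C_1\}$, these two conditions are closed and mutually exclusive. The first one holds somewhere on this set, as $G$ is unbounded. Hence it holds on the whole set, and $f\le2B+C_1$ everywhere.
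\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp_dense}]
Let $N=|\Xi|+1$. Choose $\delta>0$ smaller than one third of the least distance between two elements of $R_N$, and so small that the interval $[-\lambda\delta,-\delta]$ is contained in
\[\mathcal K=\bigl\{x\in[-L,L]:\dist(x,\Xi)\ge\delta\bigr\}.\]
Fix a sufficiently large constant $\rho_0$.

Let $y,y'\in Y$, $x\in\mathcal K$, and $|z|=\rho_0$. The frame $(y,y',x,[0,H])$ is not a trap, so it has a subframe with displacement within $C_2$ of $z$. Among the $N$ subframes provided by Lemma~\ref{lem_frames}\,(b), no two have offsets within $\delta$ of the same element of $\Xi$. One of them therefore has its offset in the interior of $\mathcal K$. In other words, there are $k\ge1$, $b=[\tau^ky]_i$, and $b'=[\tau^ky']_{i'}$ such that
\begin{equation}\label{eqn_move}
\lambda^kx+p(b'-b)\in\operatorname{int}\mathcal K,\qquad\bigl|\bigl(\lambda^{-k}p(b'-b)\bigr)^*-z\bigr|<\rho_0/5.
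\end{equation}
These conditions are open in $(y,y',x,z)$. By compactness, finitely many triples $(k,b,b')$ suffice, and the distance of the new offset from the boundary of $\mathcal K$ can be bounded below. Let $k_0$ be the largest $k$ that occurs.

Suppose now that $v=[y]_i\in D$ has offset $x\in\mathcal K$ at level $h$. We call $(\lambda^hp(v))^*$ its \emph{position}. Apply~\eqref{eqn_move} with $y'=T^iy$. The vector $M^kv+b'-b$ lies in $D$. By~\eqref{eqn_levels}, its offset at level $h-k$ is $\lambda^kx+p(b'-b)+O(\lambda^{-h/2})$, which belongs to $\mathcal K$ as soon as $h$ exceeds a constant $j_0$. As multiplication by $(\lambda^*)^h$ is an isometry, we can in this way change the position by any given vector of length $\rho_0$, with an error smaller than $\rho_0/5$.

We start with $v=0$, at a level $h$ where $-n\lambda^{-h}\in[-\lambda\delta,-\delta]$. Given a target $z$ with $|z|\le\rho$, we always aim at $(\lambda^*)^jz$. The distance to this point decreases by at least $4\rho_0/5$ while it is at least $\rho_0$, and once it is at most $2\rho_0$, it remains so. We continue until the level $h$ lies in $[j,j+k_0)$. If $K(\rho)$ is large, the distance is at most $2\rho_0$ by then. The vector $M^{h-j}v$ has the required properties, with $C=\max(2\rho_0,L\lambda^{k_0})$.
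\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}\,(b)}
For large $\rho$, Proposition~\ref{prp_dense} gives us vectors $v$ with offsets in $[-C,C]$ for which $p(v)$ takes
\begin{equation}\label{eqn_many}
\text{at least $c\rho^{2m}$ distinct values, all with $|p(v)^*|\le\rho$.}
\end{equation}
Here $c>0$ is a constant. We have to show that their offsets cannot concentrate. Let $C_0$ be a bound for $|p(v)^\dagger|$ on $D$.

\begin{lemma}\label{lem_count}
There is a constant $C_3$ such that, for $0<\varepsilon<1$ and $\rho$ large in terms of $\varepsilon$, each of the sets
\begin{gather*}
\{r\in R:|r^*|\le\rho,\ |r^\dagger|\le C_0,\ s\le r\le s+\varepsilon\},\\
\{r\in R:|r^*|\le\rho,\ |r^\dagger|\le\varepsilon,\ \Tr r=s\},
\end{gather*}
where $s\in\R$, has at most $C_3\varepsilon\rho^{2m}$ elements.
\end{lemma}
\begin{proof}
The group $R$ has rank at least $4$, so it contains nonzero elements for which both $r$ and $r^\dagger$ are arbitrarily small. Multiplying by a power of $\lambda$, we find $r_0$ such that $\varepsilon<|r_0|\le\lambda\varepsilon$ and $|r_0^\dagger|\le\varepsilon$. The translates of the first set by $ir_0$, where $0\le i<1/\varepsilon$, are disjoint. For large $\rho$ they lie in a region where $|r^*|\le2\rho$, and where $r$ and $r^\dagger$ range over intervals of bounded length. This region contains $O(\rho^{2m})$ lattice points.

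For the second set we use $(\Tr r,r^\dagger,r^*)$ as coordinates. The elements of trace zero form a group of rank at least $3$, so one of them satisfies $2\varepsilon<|r_0^\dagger|<3\varepsilon$. The same argument applies.
\end{proof}

Assume that $X$ is weakly mixing, and suppose that $E$ is infinite for some $U$.

\medskip\noindent\textbf{First case: $\ell$ does not vanish on $W_1$.}
Given $O$, take $\cN$ from Lemma~\ref{lem_null}. Choose $\varepsilon$ such that $C_3|\cN(3\varepsilon)|<c$, and then a large $\rho$. For a large $n\in E$, let $j$ be maximal with $n\ge\lambda^{j+K(\rho)}$. The vectors $v$ in~\eqref{eqn_many} are then bounded independently of $n$, and their offsets equal $p(v)-n\lambda^{-j}+o(1)$.

The set $\cN(2\varepsilon)$ is covered by at most $|\cN(3\varepsilon)|/\varepsilon$ intervals of length $\varepsilon$. By~\eqref{eqn_many} and Lemma~\ref{lem_count}, one of the offsets lies outside $\cN(\varepsilon)$. Lemma~\ref{lem_null} turns it into an offset in $O$, at a level that tends to infinity with $n$. This contradicts Proposition~\ref{prp_progression}.

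\medskip\noindent\textbf{Second case: $\ell$ vanishes on $W_1$.}
We expand $v$ in terms of the conjugates of $e$ and the generalised eigenspaces for $0$ and $1$. As $\ell(e)=p(e)=1$, we obtain
\[\ell_j(v)=\Tr\bigl(\lambda^jp(v)\bigr)\qquad(v\in\Z^A,\ j\ge|A|).\]
Fix a large $j$, then a large $\rho$, and then a large $n\in E$. The numbers $r=\lambda^jp(v)$ coming from~\eqref{eqn_many} satisfy $|r^\dagger|\le C_0\lambda^{-j}$. By Lemma~\ref{lem_count}, the integers $\ell_j(v)$ take at least $c'\lambda^j$ distinct values, where $c'=c/(C_0C_3)$.

Apply Lemma~\ref{lem_null} with $O=(-\kappa,\kappa)$, and with $\varepsilon$ such that $|\cN(2\varepsilon)|<c'/2$. These choices do not depend on $j$. At least $c'\lambda^j/2$ of our values have offsets outside $\cN(\varepsilon)$, and a fixed positive proportion of these use the same pair $(k,b)$. For them, the integers
\[n-\ell_j(v)+\ell_{j-k}(b)\]
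are distinct and have modulus at most $\kappa\lambda^j$. They belong to $E$ by Lemma~\ref{lem_descent}. Since $j$ is arbitrarily large, $E$ has positive upper density, which is again a contradiction.\qed

\section{Deciding topological mixing}\label{sec_decide}
\begin{proof}[Proof of Theorem~\ref{thm_decide}]
We compute $\tau$ and the data of Section~\ref{sec_tools}, using exact arithmetic in $\Q(\lambda)$.

\smallskip\noindent\textbf{First step: the width.}
This step is needed only if $\lambda$ is a Pisot number. Let $u$ be the restriction of $\ell$ to $W$. If $uM\ne u$, the width tends to infinity by Proposition~\ref{prp_width}.

Otherwise, we list the overlaps for $t=p(a_0)$ by inspecting factors of bounded length, and add children until no new overlaps appear. The process stops: the numbers $x\in R$ are bounded, and so are their other conjugates, by~\eqref{eqn_children}. We obtain a finite directed graph, with an edge of weight
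\[u\pi\bigl([\beta]-[\alpha]\bigr)\]
for each child in~\eqref{eqn_children}. Since $uM=u$, the number $\Delta(\lambda^kt)$ differs by $O(1)$ from the largest absolute weight of a path of length $k$ starting at an overlap for $t$. By Proposition~\ref{prp_width}, \emph{the width tends to infinity if and only if the graph has a cycle of nonzero weight}. If there is no such cycle, $X$ is not topologically mixing and we stop.

\smallskip\noindent\textbf{Second step: weak mixing.}
By the criterion of Host~\cite{H} and Ferenczi, Mauduit, and Nogueira~\cite{FMN}, $\exp(2\pi i\theta)$ is an eigenvalue of $X$ if and only if $\theta|\zeta^j(w)|\to0$ modulo $1$ for all return words $w$. In our notation, this means that $\theta\ell_j\to0$ modulo $\Z^A$. In the remaining cases, such a $\theta$ is rational.

Indeed, in the Pisot case we now have $u\ne0$, and the vector $d$ from the proof of Proposition~\ref{prp_progression} gives $\theta\ell(d)\in\Z$. In the Salem case, write $\theta\ell_j=n_j+\varepsilon_j$ with integer rows $n_j$ and $\varepsilon_j\to0$. For large $j$ we have $\varepsilon_{j+1}=\varepsilon_jM$, so $\varepsilon_j$ vanishes on $\R e\oplus W$. Evaluating at $e$ and at its nonreal conjugates, we find that $\theta=\lambda^{-j}n_j(e)\in\Q(\lambda)$, and that $\theta$ is fixed by $2m+1$ of the $2m+2$ embeddings. Hence $\theta\in\Q$.

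Thus weak mixing fails if and only if $\ell M^j$ vanishes modulo some prime for large $j$. This happens if and only if it does for $j=|A|$. By Theorem~\ref{thm_main}, it only remains to test whether the entries of $\ell_{|A|}$ have greatest common divisor~$1$.

Finally, for two letters and $|\theta_2|>1$ we use Theorem~A. For the same reason as above, its condition has to be tested for $k=2$ only.
\end{proof}

\begin{remark}
For the substitutions~\eqref{eqn_examples} the graph can be built on the original alphabet. Up to scaling, the tile lengths are $(1,2)$ and the weights are $(1,-1)$, and we take $t=1$, the length of the return word $\mathtt0$. In both cases the overlap $(\mathtt0,\mathtt1,-1)$ appears. For $\zeta_1$ it is its own child, via $\alpha=\mathtt0$ and $\beta=\mathtt{11}$, and this loop has weight $-3$. For $\zeta_2$ all its children are of the form $(a,a,0)$, and every cycle of the graph has weight zero. This accounts for the different behaviour of the two examples.
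\end{remark}

\end{document}
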